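\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F_q}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of extension theorems]{A short proof of extension theorems for paraboloids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the extension operator for the paraboloid in $\F^d$ maps $L^2$ to $L^{(2d+4)/d}$, with an absolute constant, when $d$ is even, and when $d\equiv 3 \pmod 4$ and $-1$ is not a square. This contains both extension theorems of Koh \cite{Ko16}, together with their later improvements in \cite{IKL,KPV,LeII}. The proof applies one weighted $L^2$ inequality to one weight. It needs no additive energy estimate, incidence bound, dyadic decomposition or interpolation. It also gives $L^2\to L^3$ for $d=4$ over every field of odd order, and $L^2\to L^{10/3}$ for $d=3$ whenever $-1$ is not a square. In this generality these two estimates appear to be new.
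\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\mathbb R^d$ be a hypersurface with surface measure $d\sigma$. Stein's extension problem asks for which $p$ and $r$ the map $f\mapsto (fd\sigma)^\vee$ is bounded from $L^p(\Sigma,d\sigma)$ to $L^r(\mathbb R^d)$. For $p=2$ and a compact piece of the paraboloid, the answer is the Stein--Tomas range $r\ge (2d+2)/(d-1)$. Mockenhaupt and Tao \cite{MT04} carried the problem over to finite fields, where this range can sometimes be enlarged.

Let $q$ be an odd prime power and $\chi$ a nontrivial additive character of $\F$. Let $d\ge 2$, put $n=d-1$, and write $Q(\xi)=\xi\cdot\xi$ for $\xi\in\F^n$. We give $\F^d$ the counting measure, and we give the paraboloid
$$P=\{(\xi,Q(\xi)):\xi\in\F^n\}$$
the normalized counting measure $d\sigma$. A function $f$ on $P$ is regarded as a function of $\xi$, and its extension is
$$(fd\sigma)^\vee(x,t)=q^{-n}\sum_{\xi\in\F^n}f(\xi)\,\chi\big(x\cdot\xi+tQ(\xi)\big),\qquad (x,t)\in\F^n\times\F.$$
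Let $R_P^*(p\to r)$ be the best constant in
$$\|(fd\sigma)^\vee\|_{L^r(\F^d)}\le R_P^*(p\to r)\,\|f\|_{L^p(P,d\sigma)}.$$
It does not increase with $r$. We write $R_P^*(p\to r)\lesssim 1$ if it is bounded independently of $q$.

The Stein--Tomas estimate holds for all $d$ and $q$ \cite{MT04}, and it can be improved only if
\begin{equation}\label{H}
d \text{ is even,}\qquad\text{or}\qquad d\equiv 3\!\!\pmod 4\ \text{ and $-1$ is not a square in }\F.
\end{equation}
In these cases the following is expected.

\begin{conjecture}[\cite{MT04,Ko16}]\label{conj}
We have $R_P^*\big(2\to\frac{2d+4}{d}\big)\lesssim 1$ in the first case of \eqref{H}, and $R_P^*\big(2\to\frac{2d+6}{d+1}\big)\lesssim 1$ in the second.
\end{conjecture}

\subsection{Statement of main results}
For $d\ge4$ satisfying \eqref{H}, Iosevich and Koh \cite{IK09} reached the exponent $r=2d^2/(d^2-2d+2)$ up to the endpoint, which was then supplied by A.~Lewko and M.~Lewko \cite{LL10}. Koh \cite{Ko16} improved this with the two theorems that we reprove here.

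\begin{theorem}[Koh]\label{even}
For even $d\ge 6$ and every $\varepsilon>0$,
$$R_P^*\Big(2\to\frac{6d+8}{3d-2}+\varepsilon\Big)\lesssim 1.$$
\end{theorem}

\begin{theorem}[Koh]\label{odd}
Let $d=4\ell+3$ with $\ell\ge1$, and suppose that $-1$ is not a square in $\F$. For every $\varepsilon>0$,
$$R_P^*\Big(2\to\frac{6d+10}{3d-1}+\varepsilon\Big)\lesssim 1.$$
\end{theorem}

Both exponents have since been lowered to $(2d+4)/d$. This is due to Iosevich, Koh and Lewko \cite{IKL} for even $d\ge 8$, and to Koh, Pham and Vinh \cite{KPV} in the setting of Theorem \ref{odd}. For $d=6$ the open range is in \cite{IKL} and the endpoint is due to Lewko \cite{LeII}.

Less was known in low dimensions. For $d=4$, Rudnev and Shkredov \cite{RS} obtained $r=3$ over prime fields, while \cite{IKL} gives $r=28/9$ in general. For $d=3$ with $-1$ not a square, Lewko's bilinear method gives $r>32/9$ (see the account in \cite{LeII}). Over prime fields, Lewko \cite{LeST} and Miao and Xie \cite{MX} recently derived $r>10/3$ from Szemer\'edi--Trotter theorems. Our main result contains all of these estimates.

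\begin{theorem}\label{main}
Assume \eqref{H} and let $r=\frac{2d+4}{d}$. Then $R_P^*(2\to r)\le 11^{1/r}$.
\end{theorem}

The simplest earlier route to Theorems \ref{even} and \ref{odd} that we know is that of \cite{IKL}, adapted to odd dimensions in \cite{KPV}. It has four steps.
\begin{enumerate}
\item Slicing and a change of variables reduce the problem to the additive energy of subsets of $P$.
\item The isotropic part of the energy is estimated by Gauss sums.
\item The other part is estimated by a Galilean transformation, an inversion and a point--hyperplane incidence bound.
\item The outcome is combined with two further restriction estimates, according to the size of the support, and summed over dyadic level sets.
\end{enumerate}
We keep only the Gauss sum computation of step (2), which is Lemma \ref{gauss}. Its one-sided form in odd dimensions was discovered by Iosevich, Koh, Lee, Pham and Shen \cite{IKLPS} and applied to $P$ in \cite{KPV}. The other steps are replaced by a weighted inequality, Lemma \ref{weighted}, which is proved by computing one trace. The only counting involved is that a quadratic polynomial has at most two roots.

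Several devices in that proof have precedents. Frank, Lewin, Lieb and Seiringer \cite{FLLS} estimated the Euclidean version of our operator $\sum_tT_t$ through traces of its powers. Weyl operators are standard \cite{Fo}, and phase-space methods are applied to weighted extension inequalities in \cite{BGNO}. Lewko's bilinear method also treats pairs of distinct slices apart from the diagonal. The random splitting of the slices is the usual decoupling trick \cite[Section 6.1]{Ve}. Finally, Pham and Xue \cite{PX} recently obtained the exponent $(2d+4)/d$ for spheres in even dimensions. They too regroup a quartic sum into quadratic forms, which in their setting are bounded by means of Hecke operators.

Section 2 recalls where Conjecture \ref{conj} comes from and is not used later. Section 3 contains the three lemmas, and Section 4 proves the theorems.

\section{Necessary conditions for extension estimates}

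We recall the example from \cite{MT04,Ko16}. Suppose that $P$ contains a subspace $\Omega$ of dimension $k$, and let $f=1_\Omega$. Then $\|f\|_{L^2(P,d\sigma)}=q^{(k-n)/2}$ and $(fd\sigma)^\vee=q^{k-n}1_{\Omega^\perp}$. Hence $R_P^*(2\to r)\lesssim1$ forces
$$r\ge \frac{2(d-k)}{d-1-k}.$$
By \cite[Section 2]{Ko16}, one may take $k=(d-2)/2$ in the first case of \eqref{H}, $k=(d-3)/2$ in the second, and $k=(d-1)/2$ when \eqref{H} fails. These values give the two exponents of Conjecture \ref{conj} and the Stein--Tomas exponent. Thus Theorem \ref{main} is sharp in every even dimension. In odd dimensions it does not reach the conjectured exponent.

\section{Preliminary lemmas}

Let $\eta$ be the quadratic character of $\F^*$ and let $G=\sum_{\rho\ne0}\eta(\rho)\chi(\rho)$. Besides orthogonality of characters, we quote only the classical formulas \cite[Chapter 5]{LN}
\begin{equation}\label{G}
G^2=\eta(-1)q,\qquad \sum_{\theta\in\F}\chi(\rho\theta^2+\beta\theta)=\eta(\rho)\,G\,\chi\Big(-\frac{\beta^2}{4\rho}\Big)\quad(\rho\neq0).
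\end{equation}
The hypothesis \eqref{H} enters only through the following known lemma.

\begin{lemma}\label{gauss}
Assume \eqref{H}, and define $K$ on $\F^n$ by
$$q^{-n}\sum_{h:\,Q(h)=0}\chi(h\cdot x)=q^{-1}\delta_0(x)+K(x).$$
Then $K$ is real and $-q^{-(d-1)/2}\le K\le q^{-d/2}$.
\end{lemma}

\begin{proof}
The symmetry $h\mapsto -h$ shows that $K$ is real. Write the indicator of $Q(h)=0$ as $q^{-1}\sum_\rho\chi(\rho Q(h))$. The term $\rho=0$ gives $q^{-1}\delta_0$, so by \eqref{G},
$$K(x)=q^{-d}G^n\sum_{\rho\ne0}\eta(\rho)^n\chi\Big(-\frac{Q(x)}{4\rho}\Big).$$
If $d$ is even, the sum is $0$ or $\pm G$, so $|K|\le q^{-d/2}$. In the other case $q^{-d}G^n=-q^{-(d+1)/2}$, and the sum is $q-1$ or $-1$.
\end{proof}

On $\F^n\times\F^n$ we use the alternating form
$$[(h,v),(k,w)]=h\cdot w-v\cdot k.$$
For $t\in\F$ let $\Gamma_t=\{(h,th):Q(h)\ne0\}$. These sets are pairwise disjoint.

\begin{lemma}\label{matrix}
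Fix $Z\in\F^n\times\F^n$, and let
$$D_Z=\{y-z:\ y+z=Z,\ \ y\in\Gamma_s,\ z\in\Gamma_t\text{ for some }s\ne t\}.$$
Then every $F:D_Z\to\mathbb C$ satisfies
$$\Big|\sum_{X,X'\in D_Z}F(X)\overline{F(X')}\,\chi\big(\tfrac12[X,X']\big)\Big|\le 4q\sum_{X\in D_Z}|F(X)|^2.$$
\end{lemma}

\begin{proof}
Write $Z=(Z_1,Z_2)$, and let $V$ be the span of
$$A_0=(Z_2,0),\qquad A_1=(-Z_1,Z_2),\qquad A_2=(0,-Z_1).$$
Let $X=y-z\in D_Z$, where $y=(h,sh)$ and $z=(k,tk)$. Substituting $Z_1=h+k$ and $Z_2=sh+tk$ gives
\begin{equation}\label{span}
(s-t)X=2A_0+(s+t)A_1+2stA_2.
\end{equation}
Hence $D_Z\subset V$. Let $N=\{Y\in V:[Y,V]=0\}$. The form is nondegenerate and alternating on $V/N$, so $\dim V/N$ is even, and therefore at most $2$. The matrix $\chi(\frac12[\cdot,\cdot])$ on $V/N$ has orthogonal rows, so its norm is $|V/N|^{1/2}\le q$. The sum in the lemma is thus bounded by
$$q\sum_{C\in V/N}\Big|\sum_{X\in C\cap D_Z}F(X)\Big|^2.$$
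By the Cauchy--Schwarz inequality, it remains to show that $|C\cap D_Z|\le4$ for each coset $C$.

Let $X\in C\cap D_Z$, with $y$ and $z$ as above. Since $y=(Z+X)/2$, the following polynomial in $\tau$ depends only on $C$:
$$[A_0+\tau A_1+\tau^2A_2,\,y]=(s-\tau)\,h\cdot(Z_2-\tau Z_1).$$
It vanishes at $\tau=s$, and at $\tau=t$ it equals $(s-t)^2Q(h)\ne0$. So $C$ allows at most two values of $s$. The same argument with $z=(Z-X)/2$ leaves at most two values of $t$. By \eqref{span}, $s$ and $t$ determine $X$.
\end{proof}

We can now prove the weighted inequality. Sums without an index run over $\F^d$.

\begin{lemma}\label{weighted}
Let $b:\F^n\times\F\to\mathbb R$, and suppose that each slice $b(\cdot,t)$ is a linear combination of the characters $\chi(h\cdot x)$ with $Q(h)\ne0$. If $\|f\|_{L^2(P,d\sigma)}=1$ and $u=(fd\sigma)^\vee$, then
$$\Big(\sum b|u|^2\Big)^2\le\sum b^2|u|^2+4q^{-\frac{d-2}{2}}\sum b^2.$$
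\end{lemma}

\begin{proof}
By the Plancherel theorem, $U_t:g\mapsto(gd\sigma)^\vee(\cdot,t)$ is a unitary map from $L^2(P,d\sigma)$ to $\ell^2(\F^n)$. Consider the self-adjoint operators $T_t=U_t^*\,b(\cdot,t)\,U_t$, where $b(\cdot,t)$ acts by multiplication. Then
$$\Big(\sum b|u|^2\Big)^2=\Big\langle\sum_tT_tf,f\Big\rangle^2\le\Big\|\sum_tT_tf\Big\|^2=\sum b^2|u|^2+\sum_{s\ne t}\langle T_sT_tf,f\rangle.$$
For $I\subset\F$ put $T_I=\sum_{t\in I}T_t$, $\Gamma_I=\bigcup_{t\in I}\Gamma_t$ and $J=\F\setminus I$. The operator $\sum_{s\ne t}T_sT_t$ is four times the average of $T_IT_J$ over all subsets $I$. It therefore suffices to prove that, for each $I$,
\begin{equation}\label{goal}
\|T_IT_J\|^2\le q^{2-d}\Big(\sum b^2\Big)^2.
\end{equation}

Define the Weyl operators by $W(h,v)g(\xi)=\chi\big(v\cdot(h-2\xi)\big)g(\xi-h)$. Directly from the definitions, $U_t^*\,\chi(h\cdot x)\,U_t=W(h,th)$ and
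\begin{equation}\label{weyl}
W(y)W(z)=\chi([y,z])W(y+z),\qquad W(y)^*=W(-y),\qquad \tr W(y)=q^n\delta_0(y).
\end{equation}
Write $b(x,t)=\sum_{Q(h)\neq0}c(h,th)\chi(h\cdot x)$. Then
$$T_I=\sum_{y\in\Gamma_I}c(y)W(y)\qquad\text{and}\qquad \sum_{y\in\Gamma_I\cup\Gamma_J}|c(y)|^2=q^{-n}\sum b^2.$$
The operator norm is at most the Hilbert--Schmidt norm, so self-adjointness and \eqref{weyl} give
$$\|T_IT_J\|^2\le\tr(T_I^*T_IT_J^*T_J)=q^n\sum_{\substack{y,y'\in\Gamma_I,\ z,z'\in\Gamma_J\\ y+z=y'+z'}}c(y)c(z)\,\overline{c(y')c(z')}\;\chi\big([y,y']+[z,z']\big).$$
When $y+z=y'+z'=Z$, we have $[y,y']+[z,z']=\frac12[y-z,y'-z']$, because $[Z,Z]=0$. For each $Z$ we apply Lemma \ref{matrix}, with $F(y-z)=c(y)c(z)$ for the pairs $(y,z)\in\Gamma_I\times\Gamma_J$ of sum $Z$, and $F=0$ elsewhere. Summing over $Z$ and using $4\alpha\beta\le(\alpha+\beta)^2$, we obtain
$$\|T_IT_J\|^2\le 4q^{n+1}\sum_{y\in\Gamma_I}|c(y)|^2\sum_{z\in\Gamma_J}|c(z)|^2\le q^{n+1}\Big(q^{-n}\sum b^2\Big)^2.$$
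This is \eqref{goal}.
\end{proof}

\section{Proof of main theorems}

Since $|u|^r=|u|^{4/d}|u|^2$, we would like to take $b=|u|^{4/d}$ in Lemma \ref{weighted}. To make this weight admissible, we discard first its small values and then its frequencies with $Q(h)=0$. Each step costs only an additive constant.

\subsection{Proof of Theorem \ref{main}}
Let $\|f\|_{L^2(P,d\sigma)}=1$ and $u=(fd\sigma)^\vee$. By the Plancherel theorem, $\sum_x|u(x,t)|^2=1$ for every $t$. In particular $|u|\le1$ and $\sum|u|^2=q$. Define
$$a=\begin{cases}|u|^{4/d}&\text{where }|u|^{4/d}\ge q^{-1},\\ 0&\text{elsewhere,}\end{cases}\qquad\qquad S=\sum a|u|^2.$$
Then $\sum|u|^r\le S+q^{-1}\sum|u|^2=S+1$, so it suffices to show that $S\le10$.

On the support of $a$ we have $|u|^2=a^{d/2}\ge q^{-(d-2)/2}a$. Hence $a\le q^{(d-2)/2}|u|^2$ everywhere, and so
\begin{equation}\label{a}
\sum_xa(x,t)\le q^{\frac{d-2}{2}}\quad\text{for every }t,\qquad\qquad \sum a^2\le q^{\frac{d-2}{2}}S.
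\end{equation}
Let $b$ be obtained from $a$ by deleting the frequencies $h$ with $Q(h)=0$ from each slice $a(\cdot,t)$. This is an orthogonal projection, so $\sum b^2\le\sum a^2$. By Lemma \ref{gauss} and \eqref{a}, $b$ is real and
$$b=(1-q^{-1})a-K*a,\qquad -q^{-1/2}\le K*a\le q^{-1},$$
where $K*a(x,t)=\sum_{x'}K(x-x')a(x',t)$. Since $0\le a\le1$, it follows that
$$b\ge a-2q^{-1}\qquad\text{and}\qquad b^2\le(a+q^{-1/2})^2\le 2a+2q^{-1}.$$
The three sums in Lemma \ref{weighted} therefore satisfy
$$\sum b|u|^2\ge S-2,\qquad \sum b^2|u|^2\le 2S+2,\qquad q^{-\frac{d-2}{2}}\sum b^2\le S.$$
Thus either $S\le2$ or $(S-2)^2\le 6S+2$. In both cases $S\le10$. \qed

\subsection{Proof of Theorems \ref{even} and \ref{odd}}
The hypotheses of each theorem imply \eqref{H}, and
$$\frac{2d+4}{d}=2+\frac{12}{3d},\qquad \frac{6d+10}{3d-1}=2+\frac{12}{3d-1},\qquad \frac{6d+8}{3d-2}=2+\frac{12}{3d-2}.$$
The first exponent is the smallest. As $R_P^*(2\to r)$ does not increase with $r$, Theorem \ref{main} gives both theorems, even with $\varepsilon=0$. \qed

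\begin{table}[ht]
\caption{Ranges of $r$ for which $R_P^*(2\to r)\lesssim1$ under \eqref{H}}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Dimension & Koh \cite{Ko16} & Later work & Theorem \ref{main} & Necessary\\
\hline
$d=3$ & & $r>\frac{32}{9}$, see \cite{LeII} & $r\ge\frac{10}{3}$ & $r\ge3$\\
 & & $r>\frac{10}{3}$, $q$ prime \cite{LeST,MX} & & \\
\hline
$d=4$ & & $r\ge\frac{28}{9}$ \cite{IKL} & $r\ge3$ & $r\ge3$\\
 & & $r\ge3$, $q$ prime \cite{RS} & & \\
\hline
$d\ge6$ even & $r>\frac{6d+8}{3d-2}$ & $r\ge\frac{2d+4}{d}$ \cite{IKL,LeII} & $r\ge\frac{2d+4}{d}$ & $r\ge\frac{2d+4}{d}$\\
\hline
$d=4\ell+3\ge7$ & $r>\frac{6d+10}{3d-1}$ & $r\ge\frac{2d+4}{d}$ \cite{KPV} & $r\ge\frac{2d+4}{d}$ & $r\ge\frac{2d+6}{d+1}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
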